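\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A conformal sphere theorem]{A Conformally Invariant Sphere Theorem in Dimension Six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed six-manifold of positive Euler characteristic is diffeomorphic to $S^6$ or $\RP^6$ if the $L^3$ norm of its Weyl tensor is less than a small universal multiple of its Yamabe constant. Nothing is assumed about the Ricci tensor. This is a six-dimensional counterpart, with a non-sharp constant, of the sphere theorem of Chang, Gursky and Yang. The proof uses a fourth-order flow that fixes every locally conformally flat metric of constant scalar curvature, together with a Calder\'on--Zygmund inequality whose constant does not depend on the manifold.
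\end{abstract}

\maketitle


\section{Introduction}

A sphere theorem recovers the topology of a manifold from a pinching condition on its curvature. In dimension four, Alice Chang, Matthew Gursky and Paul Yang \cite{CGY} proved one whose hypotheses involve only the Weyl tensor $W$, the Yamabe constant $Y$ and the Euler characteristic. To our knowledge, it has remained open whether such a theorem holds in any higher dimension. We prove one in dimension six. Our geometric tool is the flow
\begin{equation}
\tag{$\ast$}\label{flow}
\left\{
\begin{aligned}
\partial_t g_{ij} &= \frac{2(n-2)}{n-3} \nabla^k \nabla^l W_{ikjl}
 + \frac{1}{n-1} \Big( (\Delta S) g_{ij} + (n-2) \nabla_i \nabla_j S \Big) \\
g(0) &= h,
\end{aligned}
\right.
\end{equation}
where $S$ is the scalar curvature. The idea behind \eqref{flow} is due to Eric Bahuaud and Dylan Helliwell \cite{BH}. A tensor that vanishes for conformally flat metrics is completed by a scalar curvature term, and a higher-order DeTurck trick then makes the flow parabolic.

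Unlike Ricci flow, \eqref{flow} fixes every locally conformally flat metric of constant scalar curvature. It can therefore smooth a metric whose Weyl tensor is small in the critical norm, without disturbing a Ricci tensor that is not small. This leads to the following result, in which $E$ is the trace-free part of the Schouten tensor.

\begin{main} \label{maintheorem}
Let $n \geq 4$, $y > 0$ and $0 < \theta < 1$, and put
\[
\kappa_n = \frac{2}{n\sqrt{n(n-1)}}.
\]
There is $\varepsilon = \varepsilon(n,y,\theta) > 0$ with the following property. If a closed connected $n$-manifold $M$ has a Yamabe metric with
\[
Y \geq y, \qquad \|W\|_{n/2} \leq \varepsilon, \qquad \|E\|_{n/2} \leq \theta \kappa_n Y,
\]
then $M$ admits a locally conformally flat metric of constant positive scalar curvature.
\end{main}

We give two applications, both in dimension six. In the first, which is our principal result, the hypotheses on $Y$ and $E$ are deduced from the sign of the Euler characteristic.

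\begin{main} \label{spheretheorem}
There is a universal constant $\varepsilon > 0$ such that every closed connected Riemannian six-manifold with
\begin{equation}
\tag{$\ast\ast$}\label{pinch}
\Big( \int_M |W|^3 \, dV \Big)^{1/3} < \varepsilon \, Y(M,[g])
\end{equation}
and $\chi(M) > 0$ is diffeomorphic to $S^6$ or $\RP^6$.
\end{main}

Both sides of \eqref{pinch} are conformally invariant. The product $S^1 \times S^5$ shows that the condition $\chi > 0$ is needed. The analogous statement is false in even dimensions $n \geq 10$. Indeed, the product of $S^{n-4}$ and a closed hyperbolic four-manifold has $W = 0$, $Y > 0$ and $\chi > 0$.

The second application bounds the Weyl curvature from below in every positive conformal class on a simply connected six-manifold other than the sphere.

\begin{main} \label{bettitheorem}
There is a universal constant $\varepsilon > 0$ such that every closed connected orientable Riemannian six-manifold satisfying \eqref{pinch} and $b_1(M) = 0$ is diffeomorphic to $S^6$.
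\end{main}

Here it would not be enough to assume that $Y > 0$ and that $\|W\|_3$ is small, as we show at the end of the paper. Our constants come partly from a compactness argument, and we do not determine their best values.

Section \ref{background} reviews earlier pinching theorems, collects some facts about Codazzi tensors, and derives the basic properties of \eqref{flow}. Section \ref{cz} contains the Calder\'on--Zygmund inequality needed for the applications.

Theorem \ref{maintheorem} is the subject of Section \ref{mainthm}. We show that the Weyl tensor stays small until the flow has smoothed the metric at its curvature scale, and then we pass to a limit.

Section \ref{applications} combines the inequality of Section \ref{cz} with the Chern--Gauss--Bonnet formula to estimate $E$. Theorems \ref{spheretheorem} and \ref{bettitheorem} follow.


\section{Background} \label{background}

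Let $M$ be a closed connected manifold of dimension $n \geq 4$. We use full tensor norms, $\Delta = \nabla^k \nabla_k$, and $\Ric_{ij} = g^{kl} R_{ikjl}$. The Schouten tensor $P$, its trace $J$ and its trace-free part $E$ are
\[
P = \frac{\Ric - Jg}{n-2}, \qquad J = \frac{S}{2(n-1)}, \qquad E = P - \frac{J}{n} g.
\]
The symbol $F * G$ stands for a universal linear combination of contractions of $F \otimes G$ with copies of the metric. We write $\|\cdot\|_p$ for the $L^p$ norm.

\subsection{Conformal Pinching Theorems}

The Yamabe constant $Y = Y(M,[g])$ is the largest number such that
\begin{equation} \label{sobolev}
Y \|f\|_{\frac{2n}{n-2}}^2 \leq \int_M \Big( \frac{4(n-1)}{n-2} |\nabla f|^2 + S f^2 \Big) dV
\end{equation}
for all $f \in W^{1,2}(M)$. It is at most the constant $Y_n$ of the round sphere. Every conformal class contains a Yamabe metric, that is, a metric with $S \equiv Y \Vol(M)^{-2/n}$. See \cite{LP} for these facts.

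The theorem of \cite{CGY} says that a closed four-manifold with $Y > 0$ and $\int |W|^2 < 16\pi^2 \chi$ is diffeomorphic to $S^4$ or $\RP^4$. Bing-Long Chen and Xi-Ping Zhu \cite{CZ} classified four-manifolds under the four-dimensional form of \eqref{pinch}; see also \cite{Lai} for recent work in that dimension. Vincent Bour \cite{Bour} recovered part of \cite{CGY} by running fourth-order flows and excluding their blow-up limits. Section \ref{mainthm} follows his general plan, although our flow has no monotone energy to work with.

In higher dimensions, the sphere theorems we know for metrics with $W \neq 0$ also place a hypothesis on the Ricci tensor. Emmanuel Hebey and Michel Vaugon \cite{HV} and Kazuo Akutagawa \cite{Akutagawa} studied Yamabe metrics under integral bounds on the curvature. At the critical exponent, Eric Chen, Guofang Wei and Rugang Ye \cite{CWY} used Ricci flow to show that $M$ is a spherical space form if both $\|W\|_{n/2}$ and $\|E\|_{n/2}$ are sufficiently small multiples of $Y$ for a Yamabe metric. Under a hypothesis of the form \eqref{pinch} alone, Bour and Gilles Carron \cite{BC} obtained $b_3 = 0$.

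The case $W = 0$ of Theorem \ref{spheretheorem} is a theorem of Gursky. We use both his statement and the idea of his proof.

\begin{thm}[\cite{Gursky}] \label{gursky}
A closed connected locally conformally flat six-manifold with positive scalar curvature and positive Euler characteristic is conformally diffeomorphic to $S^6$ or $\RP^6$.
\end{thm}

\subsection{Codazzi Tensors}

For a symmetric two-tensor $F$, put
\[
(dF)_{kij} = \nabla_k F_{ij} - \nabla_i F_{kj}, \qquad
(\sR F)_{ij} = \Ric_i^{\ k} F_{kj} - R_{ikjl} F^{kl}.
\]
Commuting derivatives gives
\begin{equation} \label{weitz}
\nabla^k (dF)_{kij} = \Delta F_{ij} - \nabla_i (\dv F)_j - (\sR F)_{ij},
\end{equation}
and so, on a closed manifold,
\begin{equation} \label{weitzint}
\tfrac12 \|dF\|_2^2 + \|\dv F\|_2^2 = \|\nabla F\|_2^2 + \int \langle \sR F, F \rangle.
\end{equation}
The decomposition of the curvature tensor gives
\begin{equation} \label{REE}
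\langle \sR E, E \rangle = n \tr E^3 + 2J |E|^2 - W_{ikjl} E^{ij} E^{kl},
\end{equation}
and the Bianchi identities give
\begin{equation} \label{bianchi}
\nabla^l W_{ikjl} = (n-3) (dP)_{kij}, \qquad \dv P = \nabla J.
\end{equation}

For trace-free $F$ we have the refined Kato inequality
\begin{equation} \label{kato}
\big| \nabla |F| \big| \leq \sqrt{\tfrac{n}{n+2}} \, |\nabla F| + C(n) |dF|.
\end{equation}
To see this, let $T$ be the orthogonal projection of $\nabla F$ onto the totally symmetric trace-free tensors, so that $|\nabla F - T| \leq C |dF|$. In any orthonormal frame, with indices $a, b > 1$,
\[
|T|^2 \geq T_{111}^2 + 3 \sum T_{11a}^2 + 3 \sum T_{1ab}^2, \qquad T_{111}^2 \leq (n-1) \sum T_{1ab}^2.
\]
For $n \geq 4$ these imply $\sum_{j,k} T_{1jk}^2 \leq \frac{n}{n+2} |T|^2$, and \eqref{kato} follows.

The constant $\kappa_n$ comes from the next lemma. Gap results of this kind are known (compare \cite{PRS}), and we include the proof because we need the value of the constant.

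\begin{lemma} \label{gap}
Let $N$ be a complete, scalar-flat, locally conformally flat $n$-manifold that is not flat. Suppose that \eqref{sobolev} holds with a constant $Y > 0$ for compactly supported $f$, and that $|P| \to 0$ at infinity. Then $\|P\|_{n/2} \geq \kappa_n Y$.
\end{lemma}

\begin{proof}
We may assume that $u = |P|$ lies in $L^{n/2}$. Here $P = E$ and $dP = 0$, so $\frac12 \Delta u^2 = |\nabla P|^2 + n \tr P^3$. Okumura's inequality \cite{Okumura} for trace-free matrices says that $n |\tr P^3| \leq b u^3$, where $b = n(n-2)/\sqrt{n(n-1)}$. By \eqref{kato}, the function $v = u^{(n-2)/n}$ therefore satisfies
\[
-\Delta v \leq \tfrac{n-2}{n} \, b \, u v
\]
where it is positive. For $k > 0$, multiply by the compactly supported function $(v-k)_+^{n/2-1}$ and integrate. The result is
\[
\frac{8}{n} \int \big| \nabla (v-k)_+^{n/4} \big|^2 \leq b \int u^{n/2}.
\]
Applying \eqref{sobolev} and letting $k \to 0$, we find
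\[
\frac{2(n-2)}{n(n-1)} \, Y \Big( \int u^{n/2} \Big)^{\frac{n-2}{n}} \leq b \int u^{n/2}.
\]
Since $u \not\equiv 0$, this is the claim.
\end{proof}

\subsection{The Flow and the DeTurck Trick}

Let $\sB_{ij} = \nabla^k (dP)_{kij}$. This tensor is symmetric and trace free, and it is the leading part of the Bach tensor. By \eqref{weitz} and \eqref{bianchi}, the right side of \eqref{flow} is
\begin{equation} \label{Tformula}
T = 2(n-2) \sB + 2 (\Delta J) g + 2(n-2) \nabla^2 J = 2 \Delta \Ric + \Rm * \Rm.
\end{equation}

By \cite[Theorem A]{BH}, the flow generated by a polynomial natural tensor $T$ has a smooth short-time solution on any closed manifold, provided that $T + \mathcal{L}_X g$ has a strongly elliptic linearization for some polynomial natural vector field $X$ built from $g$ and $h$. In the proof of \cite[Theorem B]{BH}, this condition is verified for $2 \Delta \Ric$ with
\[
X = -\Delta V, \qquad V^k = g^{ij} \big( \Gamma_{ij}^k(g) - \Gamma_{ij}^k(h) \big).
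\]
The term $\Rm * \Rm$ does not affect the principal symbol. Hence \eqref{flow} has a smooth short-time solution for every $h$.

For a symmetric two-tensor $F$, write
\[
(\sD F)_{ijkl} = \nabla_i (dF)_{klj} - \nabla_j (dF)_{kli}.
\]
We recall the standard formulas
\begin{equation} \label{variation}
\partial_t \Rm = -\tfrac12 \sD (\partial_t g) + \Rm * \partial_t g, \qquad
\Delta \Rm = \sD \Ric + \Rm * \Rm.
\end{equation}
Along \eqref{flow} they give
\[
\partial_t \Rm = -\Delta^2 \Rm + \nabla^2 \Rm * \Rm + \nabla \Rm * \nabla \Rm + \Rm * \Rm * \Rm.
\]
Thus \eqref{flow} is a fourth-order curvature flow in the sense of Jeffrey Streets, and his smoothing estimate applies.

\begin{prop}[\cite{Streets}] \label{streets}
If a solution of \eqref{flow} has $|\Rm| \leq K$ on $M \times [0,\tau]$, then $|\nabla^k \Rm| \leq C(n,k) (K + t^{-1/2})^{1+k/2}$ for $0 < t \leq \tau$.
\end{prop}

In particular, a solution can be continued for as long as its curvature stays bounded. The feature of \eqref{flow} that matters most to us is that the equations in the next lemma are linear and homogeneous in $Z$.

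\begin{lemma} \label{Zlemma}
Let $\sigma$ be a constant and let $Z = (W, S - \sigma)$. Along \eqref{flow},
\begin{gather}
\partial_t g = g * \nabla^2 Z, \qquad \partial_t Z = g * \nabla^4 Z + \Rm * \nabla^2 Z, \label{Zdiv} \\
\partial_t Z + \Delta^2 Z = \sum_{j=0}^2 \nabla^j \Rm * \nabla^{2-j} Z. \label{Zheat}
\end{gather}
\end{lemma}

\begin{proof}
The equations \eqref{Zdiv} follow from \eqref{flow} and \eqref{variation}. Write $\simeq$ for equality modulo terms like those on the right of \eqref{Zheat}. The Hessian term in \eqref{Tformula} is a Lie derivative of $g$. It contributes a multiple of $\mathcal{L}_{\nabla J} Z \simeq 0$ to $\partial_t Z$, so we may ignore it.

Since $dP$ is skew in its first two indices, $\dv \sB = \Rm * dP$. The formula
\[
\partial_t S = -\Delta \tr T + \dv \dv T - \langle \Ric, T \rangle
\]
then gives $\partial_t S \simeq -2(n-1) \Delta^2 J = -\Delta^2 S$.

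Let $\pi$ be the orthogonal projection onto Weyl tensors. Since $\pi \sD (fg) = 0$ for every function $f$, we have $\partial_t W \simeq -(n-2) \pi \sD \sB$. Next we claim that
\begin{gather}
\Delta W - (n-2) \pi \sD P = W * \Rm, \label{id1} \\
\nabla_l (dP)_{kij} + \nabla_k (dP)_{ilj} + \nabla_i (dP)_{lkj} = W * \Rm. \label{id2}
\end{gather}
By \eqref{variation} and the Ricci identity, each left side is a universal quadratic expression in $\Rm$. Each vanishes for conformally flat metrics, whose Schouten tensor can take any value at a point. So neither contains a term $P * P$, which proves the claim.

The divergence of \eqref{id2} in the index $l$ reads
\[
\Delta dP = d\sB + \Rm * \nabla W + \nabla \Rm * W.
\]
Applying $\Delta$ to \eqref{id1} and commuting derivatives, we obtain $\Delta^2 W \simeq (n-2) \pi \sD \sB$. This proves \eqref{Zheat}.
\end{proof}


\section{A Calder\'on--Zygmund inequality} \label{cz}

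Section \ref{applications} requires an $L^{3/2}$ estimate for second derivatives on a manifold where we control neither the injectivity radius nor the volume growth. It is essential there that the curvature enter the estimate only to the first power.

\begin{prop} \label{czprop}
There is a constant $C$, depending only on $n$, such that every smooth two-tensor $\phi$ on a closed Riemannian $n$-manifold satisfies
\[
\|\nabla^2 \phi\|_{3/2} \leq C \big( \|\Delta \phi\|_{3/2} + \|\Rm\|_3 \|\phi\|_3 \big).
\]
\end{prop}

In the proof, an obstacle problem takes the place of the usual decomposition into cubes. This device is not ours. It is a form of partial balayage \cite{GS}, and we recall its use for dimension-free weak type bounds on Riesz transforms. We add an absorption term, estimated in the manner of \cite{BS}, to control the curvature.

\begin{proof}
Fix $c > 0$ and set
\[
f = -\Delta \phi + c |\phi| \phi, \qquad k = |\Rm|^2 / c, \qquad
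I_\lambda(f) = \int \min \big( |f|^2, \lambda |f| \big).
\]
For $\lambda > 0$, let $\psi$ minimize the convex functional
\[
\int \Big( \tfrac12 |\nabla \psi|^2 + \tfrac{c}{3} |\psi|^3 + \lambda |\phi - \psi| \Big)
\]
on $W^{1,2} \cap L^3$. Put $u = \phi - \psi$ and $\Omega = \{ u \neq 0 \}$. The Euler--Lagrange equation is
\begin{equation} \label{EL}
-\Delta \psi + c |\psi| \psi = b, \qquad |b| \leq \lambda, \qquad b = \lambda u / |u| \ \text{ on } \Omega.
\end{equation}
We will use three times that $\langle \nabla v, \nabla (\beta(|v|) v) \rangle \geq 0$ when $\beta \geq 0$ and $s\beta(s)$ is nondecreasing.

First test \eqref{EL} with $(|\psi| - \sqrt{\lambda/c})_+ \psi / |\psi|$, and then with $|\psi| \psi$. This gives
\begin{equation} \label{psibounds}
c \|\psi\|_\infty^2 \leq \lambda, \qquad c \|\psi\|_4^2 \leq \|b\|_2, \qquad \|\Delta \psi\|_2 \leq 2 \|b\|_2.
\end{equation}
In particular $\psi \in W^{2,p}$ for all finite $p$. It follows that $\nabla^2 \psi = \nabla^2 \phi$ and $b = f$ almost everywhere outside $\Omega$.

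Next we have $-\Delta u + c (|\phi| \phi - |\psi| \psi) = f - b$, and $\langle |\phi| \phi - |\psi| \psi, u \rangle \geq 0$. Testing with $u / \sqrt{|u|^2 + s^2}$ and letting $s \to 0$, we find $\lambda \Vol(\Omega) \leq \int_\Omega |f|$. Hence $\lambda \Vol(\Omega) \leq 2 \int_{\{ |f| > \lambda/2 \}} |f|$, and so
\begin{equation} \label{badset}
\lambda^2 \Vol(\Omega) + \|b\|_2^2 \leq C I_\lambda(f).
\end{equation}

We now estimate $\nabla^2 \psi$. Integrating by parts and commuting derivatives twice gives
\[
\|\nabla^2 \psi\|_2^2 \leq \|\Delta \psi\|_2^2 + C \int |\Rm| \big( |\nabla \psi|^2 + |\psi| |\nabla^2 \psi| \big).
\]
Write $|\Rm| = K_1 + K_2$, where $K_1$ is the restriction of $|\Rm|$ to $\{ k \leq \lambda \}$. Hamilton's interpolation inequalities \cite[Theorem 12.1]{Hamilton}, whose constants depend only on $n$, give
\[
\|\nabla \psi\|_{8/3}^2 \leq C \|\psi\|_4 \|\nabla^2 \psi\|_2, \qquad
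\|\nabla \psi\|_4^2 \leq C \|\psi\|_\infty \|\nabla^2 \psi\|_2.
\]
The curvature integral is therefore at most
\[
C \big( \|K_1\|_4 \|\psi\|_4 + \|K_2\|_2 \|\psi\|_\infty \big) \|\nabla^2 \psi\|_2.
\]
Together with \eqref{psibounds}, this yields
\[
\|\nabla^2 \psi\|_2^2 \leq C \Big( \|b\|_2^2 + \frac{1}{c^2} \int K_1^4 + \frac{\lambda}{c} \int K_2^2 \Big)
= C \big( \|b\|_2^2 + I_\lambda(k) \big).
\]

By Chebyshev's inequality and \eqref{badset},
\[
\lambda^2 \Vol \{ |\nabla^2 \phi| > \lambda \} \leq \lambda^2 \Vol(\Omega) + \|\nabla^2 \psi\|_2^2
\leq C \big( I_\lambda(f) + I_\lambda(k) \big).
\]
Multiply by $\lambda^{-3/2}$ and integrate over $(0,\infty)$. Since $\int_0^\infty \lambda^{-3/2} \min(a^2, \lambda a) \, d\lambda = 4 a^{3/2}$, we conclude that
\[
\|\nabla^2 \phi\|_{3/2} \leq C \big( \|f\|_{3/2} + \|k\|_{3/2} \big)
\leq C \big( \|\Delta \phi\|_{3/2} + c \|\phi\|_3^2 + c^{-1} \|\Rm\|_3^2 \big).
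\]
Taking the infimum over $c$ finishes the proof.
\end{proof}


\section{The Main Theorem} \label{mainthm}

We turn to the proof of Theorem \ref{maintheorem}, whose statement we repeat.

\medskip
\noindent \textbf{Theorem \ref{maintheorem}.} \emph{Let $n \geq 4$, $y > 0$ and $0 < \theta < 1$. There is $\varepsilon > 0$ such that a closed connected $n$-manifold having a Yamabe metric with $Y \geq y$, $\|W\|_{n/2} \leq \varepsilon$ and $\|E\|_{n/2} \leq \theta \kappa_n Y$ admits a locally conformally flat metric of constant positive scalar curvature.}
\medskip

There are three steps. We first show that while $Z$ is small, the evolving metric stays close to $h$ in an integral sense. We use this to prove that $Z$ does remain small until the curvature scale is reached. A limit taken at that scale is then either the desired metric or a manifold excluded by Lemma \ref{gap}.

Put $q = n/2$ and $q' = n/(n-2)$, so that $q' \leq 2 \leq q$. Let $g(t)$ solve \eqref{flow}, where $h$ has constant scalar curvature $\sigma > 0$, and let $Z = (W, S - \sigma)$. With $\omega_n$ the volume of the Euclidean unit ball, consider the conditions
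\begin{gather}
t^{1/2} |\Rm| \leq \delta, \label{H1} \\
\Vol_{g(t)} B_{g(t)}(x, t^{1/4}) \geq \tfrac12 \omega_n t^{n/4} \quad \text{for all } x \in M, \label{H2} \\
\|Z(t)\|_{L^q(M, g(t))} \leq \eta. \label{H3}
\end{gather}
The flow and these conditions are invariant under the rescaling $g(t) \mapsto \lambda^{-1/2} g(\lambda t)$.

\subsection{Comparing the Metrics Along the Flow}

In this subsection, \eqref{H1}--\eqref{H3} are assumed to hold for $0 < t \leq 1$, with $\eta \leq \delta \leq 1/4$. We write $\bar g = g(1)$, and $B(x,r)$ denotes a ball for $\bar g$. Constants $C$ depend only on $n$ and on the number of derivatives involved.

\begin{lemma} \label{interior}
For $k \geq 0$, $x \in M$ and $0 < t \leq 1$,
\[
|\nabla^k Z|^q(x,t) \leq C t^{-\frac{kq+n}{4} - 1} \int_{t/2}^t \int_{B_{g(t)}(x, t^{1/4})} |Z|^q \, dV_{g(s)} \, ds.
\]
\end{lemma}

\begin{proof}
After rescaling we may take $t = 1$. Proposition \ref{streets}, applied on $[1/4,1]$, bounds all derivatives of the curvature on $[1/2,1]$. A bound on curvature and a lower bound on the volume of unit balls give a lower bound on the injectivity radius \cite{CGT}. So in normal coordinates for $\bar g$ on a ball of definite size, the metrics $g(s)$, $1/2 \leq s \leq 1$, are uniformly positive and have bounded derivatives of all orders. In these coordinates \eqref{Zheat} is a homogeneous linear strongly parabolic system with controlled coefficients. The interior estimates for such systems \cite{Friedman} bound each derivative of $Z$ at $(x,1)$ by the $L^2$ norm of $Z$ on the cylinder, and hence by its $L^q$ norm.
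\end{proof}

In particular,
\begin{equation} \label{supZ}
|\nabla^k Z| \leq C \eta \, t^{-(k+2)/4}.
\end{equation}
Thus $|\partial_t g| \leq C \eta / t$, and
\begin{equation} \label{crude}
t^{C\eta} \bar g \leq g(t) \leq t^{-C\eta} \bar g.
\end{equation}
From now on we take $\eta$ so small that the factors $t^{-C\eta}$ arising in any one estimate below have product at most $t^{-1/100}$. Then $B_{g(t)}(x, t^{1/4}) \subset B(x,1)$. For $0 < r \leq \infty$, define
\[
z_r(x,t) = \|Z(t)\|_{L^q(B(x,r), g(t))}.
\]
A $g(t)$-ball of radius $t^{1/4}$ has volume at most $C t^{n/4}$, so integrating Lemma \ref{interior} gives
\begin{equation} \label{LqZ}
\|\nabla^k Z(t)\|_{L^q(B(x,r), g(t))} \leq C t^{-k/4} \Big( \frac1t \int_{t/2}^t z_{r+1}(x,s)^q \, ds \Big)^{1/q} \leq C \eta \, t^{-k/4}.
\end{equation}

The pointwise comparison \eqref{crude} degenerates at $t = 0$, but the following integral comparison does not. Let $A(t) = \Gamma(g(t)) - \Gamma(\bar g)$ be the difference tensor, and let
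\[
w = \exp \int_0^1 |\partial_t g|_{g(t)} \, dt, \qquad \text{so that} \qquad w^{-1} \bar g \leq h \leq w \bar g.
\]

\begin{lemma} \label{compare}
With norms taken in $\bar g$, and with $\Rm$ regarded as a $(1,3)$ tensor,
\[
\|w^n - 1\|_q \leq C \eta, \qquad \sup_{0 \leq t \leq 1} \|A(t)\|_q \leq C \eta, \qquad
\|\Rm(t) - \Rm(1)\|_q \leq C \eta \, t^{-1/100}.
\]
\end{lemma}

\begin{proof}
Differentiating $\exp \big( n \int_t^1 |\partial_s g| \, ds \big)$ in $t$ shows that
\[
0 \leq w^n - 1 \leq n \int_0^1 t^{-C\eta} |\partial_t g|_{g(t)} \, dt.
\]
Moreover $\partial_t g = g * \nabla^2 Z$, $\partial_t A = g * \nabla^3 Z$ and $\partial_t \Rm = g * \nabla^4 Z$. By \eqref{LqZ} and Minkowski's inequality, the three norms are at most $C\eta$ times
\[
\int_0^1 s^{-\frac12 - \frac1{100}} \, ds, \qquad \int_0^1 s^{-\frac34 - \frac1{100}} \, ds, \qquad \int_t^1 s^{-1 - \frac1{100}} \, ds,
\]
respectively.
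\end{proof}

\subsection{Keeping the Weyl Tensor Small}

Under \eqref{H1} alone, the coefficient of $Z$ in \eqref{Zheat} is only known to be $O(1/t)$, so Gronwall's inequality is of no use near $t = 0$. We use the parabolic equation only for times comparable to the present one. For earlier times we use \eqref{Zdiv} in weak form.

\begin{prop} \label{persist}
There are positive constants $\delta$, $K$ and $\varepsilon_0$, depending only on $n$ and $y$, with the following property. Suppose that $h$ has constant scalar curvature, $Y \geq y$, and $\|W\|_q \leq \varepsilon$ for some $\varepsilon \in (0,\varepsilon_0]$. If a solution of \eqref{flow} satisfies \eqref{H1} on $(0,\tau]$, then it satisfies \eqref{H2} and \eqref{H3} on $(0,\tau]$ with $\eta = K \varepsilon$.
\end{prop}

\begin{proof}
We will choose constants $\Lambda \geq 1$, $t_0 \leq 1/2$, $\delta$, $K \geq 2$ and $\varepsilon_0$, in this order. Since $\varepsilon_0$ comes last, $\eta = K\varepsilon$ may be assumed as small as we like in terms of the other constants.

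Conditions \eqref{H2} and \eqref{H3} hold for small $t$, because the solution is smooth up to $t = 0$. By continuity and rescaling, it suffices to assume \eqref{H1}--\eqref{H3} on $(0,1]$ and to prove that \eqref{H2} and \eqref{H3} are strict at $t = 1$.

\smallskip
\emph{Step 1: the injectivity radius.} Let $\rho = \delta^{-1/2} \geq 2$. By \eqref{H1} and \eqref{supZ},
\begin{equation} \label{sigmabound}
\sigma \leq C (\delta + \eta) \leq C \rho^{-2}.
\end{equation}
Apply \eqref{sobolev} for the metric $h$ to the function $(1 - d_{\bar g}(x,\cdot)/\rho)_+$. This gives
\[
y \Big( \int_{B(x,\rho/2)} w^{-n} \, dV_{\bar g} \Big)^{\frac{n-2}{n}} \leq C \rho^{-2} \int_{B(x,\rho)} w^n \, dV_{\bar g}.
\]
By Lemma \ref{compare}, each integral differs from the volume of its domain by at most $C \rho^n \eta$. These volumes are at least $\omega_n/2$ by \eqref{H2}, and they are comparable by the Bishop--Gromov inequality. For small $\eta$ we conclude that $\Vol_{\bar g} B(x,\rho) \geq c(n,y) \rho^n$.

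Since $|\Rm(\bar g)| \leq \rho^{-2}$, the injectivity radius of $\bar g$ is at least $c(n,y) \rho$ by \cite{CGT}. For small $\delta$ it exceeds $4\Lambda$, and unit balls have volume at least $\frac34 \omega_n$. So \eqref{H2} is strict at $t = 1$.

\smallskip
\emph{Step 2: the interval $[t_0,1]$.} Fix $x \in M$ and normal coordinates $\xi$ for $\bar g$ on $B(x,4\Lambda)$. Let $\Delta_0$ be the coordinate Laplacian, and put
\[
\sN(x) = \Big( \int_0^1 t^{-4/5} z_{4\Lambda}(x,t)^q \, dt \Big)^{1/q}.
\]
Suppose that $\delta \to 0$ with $\Lambda$ and $t_0$ fixed. The curvature of $\bar g$ tends to zero and its derivatives stay bounded, so $\bar g$ tends smoothly to the Euclidean metric in these coordinates. By \eqref{supZ}, so does $g(t)$ for $t_0 \leq t \leq 1$. Hence \eqref{Zheat} and Lemma \ref{interior} show that the components of $Z$ satisfy
\[
|\partial_t Z + \Delta_0^2 Z| \leq \gamma \, \sN(x) \quad \text{on } B(x,2\Lambda) \times [t_0,1],
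\]
where $\gamma = \gamma(n,\Lambda,t_0,\delta)$ tends to zero with $\delta$.

Let $\Phi(\xi,t) = t^{-n/4} \Phi(t^{-1/4}\xi,1)$ be the fundamental solution of $\partial_t + \Delta_0^2$ on $\bR^n$. The function $\Phi(\cdot,1)$ is Schwartz. Let $\zeta$ be a cutoff function that equals one on $B(x,\Lambda)$, is supported in $B(x,2\Lambda)$, and has derivatives bounded independently of $\Lambda$.

We differentiate $\int \zeta \, \Phi(\xi,1-t) Z(\xi,t) \, d\xi$ in $t$, integrate by parts, and integrate over $[t_0,1]$. The terms in which derivatives fall on $\zeta$ are supported in $\{|\xi| \geq \Lambda\}$. There $\Phi$ and its derivatives decay faster than any power of $\Lambda$, uniformly in $t$. Since $\Phi(\cdot,t)$ is bounded in $L^1$, we obtain
\begin{equation} \label{late}
|Z(x,1)| \leq \Big| \int \varphi \, Z(\cdot,t_0) \, d\xi \Big| + C \big( \Lambda^{-3} + \gamma \big) \sN(x),
\qquad \varphi = \zeta \, \Phi(\cdot,1-t_0).
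\end{equation}
The $C^1$ norm of $\varphi$ is bounded independently of $t_0$.

\smallskip
\emph{Step 3: the interval $[0,t_0]$.} Constants $C_\Lambda$ will depend only on $n$ and $\Lambda$. In $\int \varphi \, \partial_t Z \, d\xi$, substitute \eqref{Zdiv} and integrate by parts once with respect to $g(t)$. The derivative falls on $\varphi$, on the coordinate frame, or on the density $d\xi / dV_{g(t)}$. In the last two cases it produces the Christoffel symbols $\Gamma(\bar g) + A(t)$. Hence
\[
\Big| \frac{d}{dt} \int \varphi \, Z \, d\xi \Big|
\leq C_\Lambda t^{-C\eta} \int_{B(x,2\Lambda)} \Big( (1 + |A|) |\nabla^3 Z| + |\Rm| |\nabla^2 Z| \Big) dV_{\bar g}.
\]
We apply H\"older's inequality, recalling that $q' \leq q$, and then Lemma \ref{compare} and \eqref{LqZ}. The right side is at most
\[
C_\Lambda t^{-4/5} \Big( \frac1t \int_{t/2}^t z_{4\Lambda}(x,s)^q \, ds \Big)^{1/q}.
\]
By H\"older's inequality for the measure $t^{-4/5} dt$, the integral of this over $(0,t_0)$ is at most $C_\Lambda t_0^{1/10} \sN(x)$.

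At $t = 0$ we have $|Z|_{\bar g} \leq w^2 |Z|_h$ and $dV_{\bar g} \leq w^q dV_h$. Lemma \ref{compare} therefore gives
\[
\Big| \int \varphi \, Z(\cdot,0) \, d\xi \Big| \leq C \|w^3\|_{L^{q'}(B(x,2\Lambda),\bar g)} \, z_{4\Lambda}(x,0) \leq C_\Lambda z_{4\Lambda}(x,0).
\]

\smallskip
\emph{Step 4: summation.} Combining Step 3 with \eqref{late}, we have
\[
|Z(x,1)| \leq C_\Lambda z_{4\Lambda}(x,0) + \big( C \Lambda^{-3} + C_\Lambda t_0^{1/10} + C \gamma \big) \sN(x).
\]
Take the $L^q(\bar g)$ norm in $x$. Balls of radius $4\Lambda$ have volume at most $C\Lambda^n$, and $n/q = 2$. So Fubini's theorem gives $\|z_{4\Lambda}(\cdot,0)\|_q \leq C \Lambda^2 \varepsilon$ and $\|\sN\|_q \leq C \Lambda^2 \eta$. Thus
\[
\|Z(1)\|_q \leq C_\Lambda \varepsilon + \big( C \Lambda^{-1} + C_\Lambda t_0^{1/10} + C_\Lambda \gamma \big) \eta.
\]
Choose $\Lambda$, then $t_0$, then $\delta$, so that Step 1 applies and the coefficient of $\eta$ is at most $1/4$. Then choose $K \geq 4 C_\Lambda$. We get $\|Z(1)\|_q \leq \eta/2$, so \eqref{H3} is strict at $t = 1$.
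\end{proof}

\subsection{Passing to the Limit}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Suppose the theorem fails. Then there are Yamabe metrics $h_i$ on manifolds $M_i$ that satisfy the hypotheses with $\varepsilon_i \to 0$, while no $M_i$ admits a metric of the required kind.

Let $g_i(t)$ be an inextendible solution of \eqref{flow} starting at $h_i$, and let $\delta$ be as in Proposition \ref{persist}. If \eqref{H1} held throughout, the solution would exist for all time. The rescaled form of \eqref{sigmabound} would then give $\sigma_i \leq C t^{-1/2}$ for all $t$, although $\sigma_i > 0$. So there is a first time at which $t^{1/2} |\Rm| = \delta$ at some point $x_i$. Rescale so that this time is $1$, and put $\bar g_i = g_i(1)$.

By Proposition \ref{persist}, conditions \eqref{H1}--\eqref{H3} hold on $(0,1]$ with $\eta_i = K\varepsilon_i \to 0$. The metrics $\bar g_i$ have uniform bounds on all derivatives of curvature, and a uniform lower bound on the injectivity radius. By Cheeger--Gromov compactness \cite{HamiltonC}, a subsequence of $(M_i, \bar g_i, x_i)$ converges smoothly to a complete pointed manifold $(N, g_N, x)$. We may assume that $\sigma_i \to \sigma_\infty \geq 0$ and $Y(M_i,[h_i]) \to Y_\infty \geq y$.

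By \eqref{supZ}, the metric $g_N$ is locally conformally flat, with scalar curvature $\sigma_\infty$. It is not flat, because $|\Rm|(x) = \delta$. We identify compact subsets of $N$ with subsets of $M_i$ by the maps that define the convergence. Then Lemma \ref{compare} says that
\begin{equation} \label{weakconv}
w_i^n \to 1 \quad \text{and} \quad A_i(0) \to 0 \quad \text{in } L^q_{\mathrm{loc}}(N).
\end{equation}

Suppose first that $\sigma_\infty > 0$. The volumes $\Vol(h_i) = (Y(M_i,[h_i])/\sigma_i)^{n/2}$ are bounded, so $N$ has finite volume by \eqref{weakconv}. Its unit balls have volume bounded below, so $N$ is compact. Then $M_i$ is diffeomorphic to $N$ for large $i$, which is a contradiction.

Suppose now that $\sigma_\infty = 0$. By \eqref{weakconv}, the inequalities \eqref{sobolev} for $h_i$ pass to the limit for each $f \in C_c^\infty(N)$. So \eqref{sobolev} holds on $N$ with constant $Y_\infty$.

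The difference $\Ric(h_i) - \Ric(\bar g_i)$ is a sum of traces of $\nabla^{\bar g_i} A_i(0)$ and of $A_i(0) \otimes A_i(0)$. Since $q \geq 2$, it tends to zero as a distribution. Also $\Ric(h_i) = (n-2) E(h_i) + \sigma_i h_i / n$, and the last term tends to zero in $L^1_{\mathrm{loc}}$. So $E(h_i)$ converges to $P(g_N)$ as a distribution. For any compactly supported smooth tensor $\phi$,
\[
\Big| \int \langle E(h_i), \phi \rangle_{\bar g_i} \, dV_{\bar g_i} \Big|
\leq \|E(h_i)\|_{L^q(h_i)} \, \|w_i^2 \phi\|_{L^{q'}(\bar g_i)}.
\]
Using \eqref{weakconv} once more, we conclude that
\[
\|P(g_N)\|_q \leq \theta \kappa_n Y_\infty.
\]
Since $\nabla P$ is bounded on $N$ and the injectivity radius is bounded below, it follows that $|P| \to 0$ at infinity. This contradicts Lemma \ref{gap}.
\end{proof}


\section{Applications} \label{applications}

For the rest of the paper $n = 6$, so that $\kappa_6^2 = 1/270$ and $Y_6^3 = 28800 \pi^3$. All constants $C$, including those implied by $O(\cdot)$, are universal.

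\subsection{Manifolds with Positive Euler Characteristic}

Here again is the first application.

\medskip
\noindent \textbf{Theorem \ref{spheretheorem}.} \emph{There is a universal constant $\varepsilon > 0$ such that every closed connected Riemannian six-manifold with $\|W\|_3 < \varepsilon Y$ and $\chi(M) > 0$ is diffeomorphic to $S^6$ or $\RP^6$.}
\medskip

When $W = 0$, Gursky \cite{Gursky} removes the cubic term from the Chern--Gauss--Bonnet formula by applying \eqref{weitzint} to $E$. In general this introduces $\int |\dv W|^2$ with an unfavorable sign, and \eqref{pinch} gives no bound for that integral. We therefore first subtract from $E$ a part that is small in $L^3$ and accounts for the derivatives of $W$.

\begin{prop} \label{apriori}
If a Yamabe metric on a closed connected six-manifold has $Y > 0$ and $\|W\|_3 \leq \varepsilon Y$ with $\varepsilon \leq 1$, then
\[
150 \|E\|_3^2 + \frac{\chi(M)}{2} \, \frac{Y_6^3}{Y} \leq Y^2 + C \varepsilon \big( \|E\|_3^2 + Y^2 \big).
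\]
\end{prop}

\begin{proof}
Scale the metric to have unit volume, so that $S = Y$ and $P = E + \mu g$ with $\mu = Y/60$. Put $L = \|E\|_3 + Y$. Then $\|\Rm\|_3 \leq CL$.

Since $J$ is constant, \eqref{weitz} and \eqref{bianchi} show that every smooth trace-free symmetric two-tensor $\phi$ satisfies
\[
\int \langle E, \Delta \phi \rangle = \int \langle \sR E, \phi \rangle + \ell(\phi), \qquad
\ell(\phi) = \frac13 \int W_{ikjl} \nabla^l \nabla^k \phi^{ij}.
\]
Proposition \ref{czprop} gives
\[
|\ell(\phi)| \leq C \varepsilon Y \big( \|\Delta \phi\|_{3/2} + L \|\phi\|_3 \big).
\]
Apply the Hahn--Banach theorem to the subspace of pairs $(\Delta \phi, \phi)$ in $L^{3/2} \times L^3$. We obtain trace-free symmetric tensors $E'$ and $G$ with
\[
\ell(\phi) = \int \big( \langle E', \Delta \phi \rangle + \langle G, \phi \rangle \big), \qquad
\|E'\|_3 \leq C \varepsilon Y, \qquad \|G\|_{3/2} \leq C \varepsilon Y L.
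\]

Let $F = E - E'$. As a distribution, $\Delta F$ is the trace-free symmetric part of $\sR E + G$, which lies in $L^{3/2}$. So $F \in W^{2,3/2} \subset W^{1,2}$, and we may test this equation with $F$. Since $\|\sR E\|_{3/2} \leq CL^2$ and $\|F\|_3 \leq CL$, we find
\begin{equation} \label{gradF}
\|\nabla F\|_2^2 = -\int \langle \sR E + G, F \rangle = -\int \langle \sR E, E \rangle + O(\varepsilon Y L^2).
\end{equation}
The integrals of $\langle \sR F, F \rangle$ and $\langle \sR E, E \rangle$ also differ by $O(\varepsilon Y L^2)$. Hence \eqref{weitzint} shows that $\|dF\|_2^2 = O(\varepsilon Y L^2)$.

By \eqref{kato} we have $|\nabla |F||^2 \leq \frac45 |\nabla F|^2 + C |dF|^2$. Apply \eqref{sobolev} to $|F|$, and replace $F$ by $E$ in the terms without derivatives. This gives
\begin{equation} \label{sobE}
Y \|E\|_3^2 \leq 4 \|\nabla F\|_2^2 + Y \|E\|_2^2 + C \varepsilon Y L^2.
\end{equation}

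The Chern--Gauss--Bonnet integrand is a cubic polynomial in $\Rm$. At a point where $W = 0$ it equals $6 (2\pi)^{-3} \sigma_3(P)$, where $\sigma_3$ is the third elementary symmetric function of the eigenvalues. Furthermore,
\[
\sigma_3(P) = 20 \mu^3 - 2\mu |E|^2 + \tfrac13 \tr E^3.
\]
Therefore
\[
\frac{4\pi^3}{3} \chi(M) = \frac{Y^3}{10800} - 2\mu \|E\|_2^2 + \frac13 \int \tr E^3 + O(\varepsilon Y L^2).
\]
By \eqref{REE} and \eqref{gradF},
\[
6 \int \tr E^3 = -\|\nabla F\|_2^2 - 12 \mu \|E\|_2^2 + O(\varepsilon Y L^2).
\]
Substituting this, and using $4\pi^3/3 = Y_6^3/21600$, we arrive at
\[
\frac{\chi(M) Y_6^3}{21600} + \frac{1}{18} \|\nabla F\|_2^2 + \frac{2}{45} Y \|E\|_2^2 = \frac{Y^3}{10800} + O(\varepsilon Y L^2).
\]
By \eqref{sobE}, the second and third terms add up to at least $\frac{1}{72} Y \|E\|_3^2 - C \varepsilon Y L^2$. Multiplying by $10800/Y$ completes the proof.
\end{proof}

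\begin{proof}[Proof of Theorem \ref{spheretheorem}]
Condition \eqref{pinch} forces $Y > 0$. It is conformally invariant, so we may pass to a Yamabe metric. Since $\chi(M) \geq 1$ and $Y \leq Y_6$, Proposition \ref{apriori} gives
\[
150 \|E\|_3^2 \leq \tfrac12 Y^2 + C \varepsilon \big( \|E\|_3^2 + Y^2 \big).
\]
For small $\varepsilon$ it follows that
\[
\|E\|_3^2 \leq \frac{Y^2}{290} = \frac{27}{29} \, \kappa_6^2 Y^2.
\]
The proposition then also gives $Y_6^3 / (2Y) \leq 2Y^2$, so $Y \geq Y_6/2$.

Since $\|W\|_3 \leq \varepsilon Y_6$, Theorem \ref{maintheorem} applies for small $\varepsilon$, with $y = Y_6/2$ and $\theta = \sqrt{27/29}$. So $M$ admits a locally conformally flat metric of positive scalar curvature. By Theorem \ref{gursky}, $M$ is diffeomorphic to $S^6$ or $\RP^6$.
\end{proof}

When $\chi(M) \geq 2$, Proposition \ref{apriori} makes $\|E\|_3$ small, and \cite{CWY} could be used in place of Theorem \ref{maintheorem}. When $\chi(M) = 1$, the proposition gives only a bound, and we need the explicit threshold that the flow \eqref{flow} provides.

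\subsection{Manifolds with Vanishing First Betti Number}

It remains to prove the second application.

\medskip
\noindent \textbf{Theorem \ref{bettitheorem}.} \emph{There is a universal constant $\varepsilon > 0$ such that every closed connected orientable Riemannian six-manifold with $\|W\|_3 < \varepsilon Y$ and $b_1(M) = 0$ is diffeomorphic to $S^6$.}

\begin{proof}
We first recall why $b_3(M) = 0$, as in \cite{BC}. Pass to a Yamabe metric and let $\alpha$ be a harmonic three-form. The trace-free Ricci tensor does not appear in the Bochner formula in the middle degree, which reads
\[
\int \Big( |\nabla \alpha|^2 + \frac{3}{10} S |\alpha|^2 \Big) = \int W * \alpha * \alpha.
\]
By \eqref{sobolev}, the left side is at least $\frac15 Y \|\alpha\|_3^2$. The right side is at most $C \varepsilon Y \|\alpha\|_3^2$. So $\alpha = 0$ if $\varepsilon$ is small.

Poincar\'e duality now gives $\chi(M) = 2 + 2 b_2(M) > 0$. Theorem \ref{spheretheorem} applies, and $M$ is $S^6$ because it is orientable.
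\end{proof}

We close with the example promised in the introduction. Let $\Sigma$ be a closed hyperbolic rational homology three-sphere, and let $S^3_r$ be the round sphere of radius $r < 1$. The product $S^3_r \times \Sigma$ is orientable and has $b_1 = 0$. Its scalar curvature $6r^{-2} - 6$ is positive, and $\|W\|_3 \to 0$ as $r \to 1$. So in Theorem \ref{bettitheorem} the Weyl tensor must be measured against the Yamabe constant.

Finally, a simply connected manifold satisfying the hypotheses of Theorem \ref{maintheorem} is the standard sphere in every dimension, by Kuiper's theorem \cite{Kuiper}. We do not know whether the hypothesis on $E$ can be removed from this statement when $n = 5$ or $n \geq 7$.


\end{document}
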